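\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\NRD}{NRD}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sparsification of Two-Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
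A positive semidefinite interaction $M$ between two qudits, placed on the edges of a weighted digraph with $n$ vertices, defines a two-local Hamiltonian. We ask when there is always a sparse re-weighted subgraph that preserves the energy of every state within factor $1\pm\eps$. We prove a dichotomy for all interactions in every local dimension: either $n^{1+o(1)}$ terms suffice for every fixed $\eps$, or $\Omega(n^2)$ terms are necessary for some fixed $\eps$. A single subgraph, obtained by sparsifying the bipartite double cover, serves all interactions of the first kind. For qubits the classification is explicit and the upper bound is $\tilde O(n/\eps^2)$; it covers every interaction whose range contains an entangled vector. We also prove a dichotomy for non-redundancy in every dimension, and show that the two dichotomies differ, even for projectors.
\end{abstract}

\section{Introduction}\label{sec:intro}

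Bencz\'ur and Karger \cite{BK96} discovered that the cuts of any $n$-vertex graph are approximated by those of a sparse re-weighted subgraph, and $O(n/\eps^2)$ edges are now known to suffice \cite{BSS14}. Filtser and Krauthgamer \cite{FK17} replaced the cut by an arbitrary boolean predicate on two variables and found a dichotomy. A predicate with exactly one satisfying input, such as \textsf{And}, requires $\Omega(n^2)$ constraints, and all others require only $O(n/\eps^2)$. Their idea was to sparsify the \emph{bipartite double cover} of the constraint graph, without looking at the predicate, and then to write the value of an assignment as a combination of cuts of the cover. Butti and \v{Z}ivn\'y \cite{BZ20} extended the dichotomy to every finite alphabet.

We study the quantum version of this problem. Each vertex of a weighted digraph $G=(V,E,w)$ carries a \emph{qudit} $\C^d$, and a fixed positive semidefinite matrix $M$ on $\C^d\otimes\C^d$ acts along each edge, giving the Hamiltonian $H_G=\sum_{(a,b)\in E}w_{ab}M_{ab}$. A re-weighted subgraph $G'$ is an \emph{$\eps$-$M$-sparsifier} of $G$ if
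\begin{equation}\label{eq:def}
\forall \psi\in(\C^d)^{\otimes V},\qquad \ip{\psi}{H_{G'}\psi}\in(1\pm\eps)\cdot\ip{\psi}{H_G\psi}.
\end{equation}
Classical predicates are the diagonal matrices with entries in $\{0,1\}$. For other $M$ the terms need not commute, and since the dimension is $d^n$, a direct use of matrix concentration gives nothing below $n^2$ edges.

Aharonov and Zhou \cite{AZ19} exhibited two-local Hamiltonians that cannot be sparsified. Basu, Brakensiek and Putterman \cite{BBP26} began a systematic study, and obtained near-linear sparsifiers for shifted Pauli strings and for random terms of high rank. They also introduced the \emph{non-redundancy} $\NRD(M,n)$, the largest size of an instance in which the removal of any term enlarges the kernel. It bounds the sparsifier size from below, and for unweighted classical instances this bound is tight up to polylogarithmic factors \cite{BG25}. They classified the two-\emph{qubit} interactions by non-redundancy \cite[Theorem 8.1]{BBP26}, but left their sparsifiability open, singling out the Quantum Cut interaction \cite[Section 10]{BBP26}. That one case was then settled, with $\tilde O(n/\eps^2)$ terms, by Basu, Brakensiek, Kothari and Putterman \cite{BBKP26}. To our knowledge, sparsifiability has not been classified even for qubits, and non-redundancy has not been classified for any $d>2$.

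\paragraph{Results.}
We settle the problem for every $d$ and every $M$, up to a factor $n^{o(1)}$. Theorem~\ref{thm:main} shows that if $M$ is \emph{balanced} (Definition~\ref{def:balanced}), then every instance, with arbitrary weights, has an $\eps$-sparsifier with $n\cdot2^{O(\log^{3/4}n)}$ edges. If $M$ is not balanced, then $\Omega(n^2)$ edges are needed for some fixed $\eps$. In particular, no intermediate exponent occurs. As in \cite{FK17}, the sparsifier does not depend on $M$.

For qubits, Theorem~\ref{thm:qubits} gives an explicit answer. The hard interactions are exactly $\proj{x}\otimes B$ and $B\otimes\proj{x}$, where $B$ is not a multiple of the identity, and all others have sparsifiers of size $\tilde O(n/\eps^2)$. Theorem~\ref{thm:nrd} shows that in every dimension $\NRD(M,n)$ is either $\Theta(n^2)$ or at most $n^{1+o(1)}$. Finally, Remark~\ref{rem:gap} gives a two-qutrit projector that has linear non-redundancy but needs quadratic sparsifiers, so the theorem of \cite{BG25} does not carry over to projectors. All our upper bounds are existential.

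\paragraph{Techniques.}
We follow the plan of \cite{FK17}, with bilinear forms in place of cuts. We sparsify the double cover spectrally, and turn a state $\psi$ into assignments of vectors to the vertices of the cover. The change in energy is then expressed, up to controlled errors, through bilinear forms of the cover evaluated on these assignments.

The norms of the vectors are governed by the energy of $\psi$ on a \emph{complete} bipartite graph, so we must compare that energy with the energy on an expander. For Quantum Cut, \cite{BBKP26} make such a comparison using an inequality of Alon and Kozma \cite{AK20} on transpositions. A general $M$ has no relation to transpositions, and our main technical result, Theorem~\ref{thm:compare}, is a comparison that assumes only that some complete bipartite instance is redundant. Its proof borrows two known ideas: measuring a few sites removes most correlations \cite{BRS11,RT12,BH13}, and local correlation implies global correlation when there are few large eigenvalues \cite{BRS11}. Sampling inside expanders is due to Spielman and Teng \cite{ST11}, and separating weight scales is standard (see \cite{BBKP26}).

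\section{Two-Qudit Interactions and Digraphs}\label{sec:prelim}

Digraphs have no loops or parallel edges. Fix an interaction $M$ and put $N=M^{1/2}$, so that the energy of an edge $(a,b)$ is $\|N_{ab}\psi\|^2$. Let $\overleftarrow M$ be $M$ with its two qudits exchanged. Fix a basis $\basis$ of the $d\times d$ matrices that consists of Hermitian matrices of norm at most $1$. Implicit constants may depend on $M$, unless stated otherwise. We write $K_{s,t}$ for the complete bipartite digraph with all edges directed from the $s$ left vertices to the $t$ right vertices.

\begin{definition}\label{def:balanced}
Consider $K_{t+1,2t}$, with a distinguished left vertex $a$ and right vertices $c_1,\dots,c_{2t}$. Let $\theta_t(M)$ be the least $\theta\ge0$ such that every $\psi$ with zero energy on all edges not incident to $a$ satisfies
\[
\Big|\sum_{j\le t}\|N_{ac_j}\psi\|^2-\sum_{j>t}\|N_{ac_j}\psi\|^2\Big|\le\theta\sum_{j\le 2t}\|N_{ac_j}\psi\|^2 .
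\]
We call $M$ \emph{balanced} if $\inf_t\theta_t(M)=\inf_t\theta_t(\overleftarrow M)=0$.
\end{definition}

In words, if a single vertex of a large complete instance is responsible for all the energy, then this energy is spread evenly over its edges. Splitting the right vertices into groups shows that $\theta_{jt}\le\theta_t$ for every integer $j\geq1$. So for a balanced $M$, both $\theta_t(M)$ and $\theta_t(\overleftarrow M)$ can be made small with one $t$, as large as we like. For a classical predicate, $\theta_t=1$ for all $t$ if some $2\times2$ restriction has exactly one satisfying input, and $\theta_t=0$ otherwise. This is the criterion of \cite{FK17,BZ20}.

\begin{definition}
We call $M$ \emph{closing} if, for some $q$, every state with zero energy on all edges of $K_{q+1,q+1}$ but one also has zero energy on the last edge.
\end{definition}

We often use the fact that if a linear map vanishes on the common kernel of maps $N_f$, then it equals $\sum_fX_fN_f$ for some maps $X_f$.

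\begin{observation}\label{obs:gadget}
Every balanced $M$ is closing. If $M$ is closing, then for distinct qudits $a,a_1,\dots,a_q$ and $b,b_1,\dots,b_q$,
\begin{equation}\label{eq:gadget}
N_{ab}=\sum_{f}X_fN_f .
\end{equation}
Here $f$ ranges over the pairs in $\{a,a_1,\dots,a_q\}\times\{b,b_1,\dots,b_q\}$ other than $(a,b)$, and the $X_f$ are fixed operators on these $2q+2$ qudits.
\end{observation}
\begin{proof}
If only one edge of $K_{t+1,2t}$ has positive energy, then $\theta_t(M)=1$. So $\theta_t(M)<1$ implies that $M$ is closing with $q=2t-1$. The identity follows from the fact above.
\end{proof}

We call the $a_i$ and $b_j$ in \eqref{eq:gadget} the \emph{references}.

\section{Sparsifying the Double Cover}\label{sec:cover}

This section constructs the sparsifier, and the construction never looks at $M$. Its constants are absolute. The double cover $\gamma(G)$ has a left and a right copy of each vertex, and an edge $(a,b)$ of $G$ joins the left copy of $a$ to the right copy of $b$. Name the vertices by bit strings, and classify each edge by the first bit in which its ends differ and by the value of that bit at $a$. This splits $\gamma(G)$ into $2\lceil\log n\rceil$ \emph{layers}. In each layer, the two sides consist of disjoint sets of qudits.

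Fix parameters $\delta\in[1/\log n,1]$ and $D\ge C\log n$, for a large constant $C$.

\begin{definition}
A \emph{piece} is a bipartite graph on $u\le n$ qudits $L\cup R$, with edge weights in $[1,2)$ of total $m>0$, in which every vertex set $S$ spans weight at most $m(|S|/u)^{1+\delta}$. Its \emph{density} is $m/u$.
\end{definition}

Any $m_0$ edges of a layer, with weights in $[1,2)$, contain a piece of density at least $m_0/n^{1+\delta}$. Indeed, take a set $S$ that maximizes the weight it spans divided by $|S|^{1+\delta}$.

In a piece, let $\mu(a,b)=w_{ab}/m$ be the edge distribution, and let $\pi(v)=\deg(v)/m$ be its marginal on either side. Let $P:L^2(R,\pi)\to L^2(L,\pi)$ be the averaging operator $(P\beta)(a)=\E_{b\sim\mu(\cdot|a)}\beta(b)$. We apply such operators also to functions with values in a Hilbert space, where $\|\beta\|_\pi^2=\E_\pi\|\beta(b)\|^2$. Their operator norms are unchanged. Put $k=\lceil3\delta^{-1}\ln\ln n\rceil$.

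\begin{lemma}\label{lem:piece}
A piece of density at least $D$ has the following properties.
\begin{enumerate}
\item[(P1)] All degrees are at least $m/u$. Hence $1/n\le\pi(v)\le2/D$ and $\mu(a,b)\le\frac2D\min\{\pi(a),\pi(b)\}$.
\item[(P2)] There is $\ell_0=O(\delta^{-2}\log n)$ such that for odd $\ell\ge\ell_0$, the two ends of a stationary $\ell$-step walk from $L$ have a joint law within factor $2$ of $\pi\otimes\pi$, pointwise.
\item[(P3)] Let $P_\sigma$ be the part of $P$ with singular values larger than $\sigma\in(0,1)$. Then $\|P-P_\sigma\|\le\sigma$, and $(P_\sigma\beta)(a)=\E_{b\sim\pi}\kappa(a,b)\beta(b)$ with $|\kappa(a,b)|\le r(\sigma):=e^{O(k)}\sigma^{-2k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying the definition to all vertices but $v$ gives $\deg(v)\ge m-m(1-1/u)^{1+\delta}\ge m/u$. Also $\deg(v)\le2u$, and (P1) follows.

If $|S|=xu$ with $x\le1/2$, then $S$ spans weight at most $mx$, and the weight leaving $S$ is at least $m(1-x^{1+\delta}-(1-x))\ge mx\delta/2$. So the conductance is at least $\delta/5$. By Cheeger's inequality the second singular value of $P$ is at most $1-\delta^2/50$, which gives (P2).

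For (P3), let $A\subseteq L$ and $B\subseteq R$. By (P1), $|A\cup B|/u\le\pi(A)+\pi(B)$. Thus $\mu(A\times B)$ is at most $(2\max\{\pi(A),\pi(B)\})^{1+\delta}$, and it is also at most $\min\{\pi(A),\pi(B)\}$. A weighted geometric mean of the two bounds gives
\[
\mu(A\times B)\le2\big(\pi(A)\pi(B)\big)^{\vartheta},\qquad \vartheta=\tfrac{1+\delta}{2+\delta}\in[\tfrac12+\tfrac\delta6,\tfrac23].
\]
Let $f$ be a probability density with respect to $\pi$ on one side, and put $Q_f=\|f\|_\pi^2\geq 1$. Since $\pi(f>y)\le\min\{1/y,Q_f/y^2\}$, we have $I_f:=\int_0^\infty\pi(f>y)^\vartheta\,dy\le(6/\delta)Q_f^{1-\vartheta}$. Let $g$ be the density after one step of the walk. Then $Q_g\le Q_f$, and $Q_g$ is the $\mu$-expectation of $f$ at one end of an edge times $g$ at the other. Integrating over level sets,
\[
Q_g\le2I_fI_g\le72\delta^{-2}Q_f^{1-\delta/3}.
\]
Start the walk at a vertex $v$, so that initially $Q\le n$. After $k$ steps, $\ln Q\le1+(3/\delta)\ln(72\delta^{-2})=O(k)$. This final $Q$ equals $\sum_is_i^{2k}\phi_i(v)^2$, where $s_i$ and $\phi_i$ are the singular values and the singular functions on the side of $v$. The bound on $\kappa$ follows by Cauchy--Schwarz.
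\end{proof}

Keep each edge of a piece independently with probability $p_{ab}=\min\{1,Dw_{ab}/\min\{\deg a,\deg b\}\}$. Set $\mu'(a,b)=\mu(a,b)/p_{ab}$ on the kept edges and $\mu'(a,b)=0$ elsewhere.

\begin{lemma}\label{lem:sample}
For a piece of density at least $D$, the following hold with probability at least $1/2$, where $\lambda=O(\sqrt{\log n/D})\le1/2$.
\begin{enumerate}
\item[(S1)] $\big|\sum_{a,b}(\mu'-\mu)(a,b)\ip{\alpha(a)}{\beta(b)}\big|\le\lambda\|\alpha\|_\pi\|\beta\|_\pi$ for all vector-valued $\alpha,\beta$.
\item[(S2)] Both marginals of $\mu'$ lie in $(1\pm\lambda)\pi$.
\item[(S3)] $\mu'(a,b)\le\frac2D\min\{\pi(a),\pi(b)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix Bernstein inequality \cite{Tro12} states that a sum of independent centered matrices $Z_i$ of dimensions at most $n$, with $\|Z_i\|\le\rho$ and $\|\sum\E Z_iZ_i^*\|,\|\sum\E Z_i^*Z_i\|\le v$, has norm at least $x$ with probability at most $2n\exp(-x^2/(2v+2\rho x/3))$. The matrix with entries $(\mu'-\mu)(a,b)/\sqrt{\pi(a)\pi(b)}$ is such a sum, with $\rho=v=1/D$. So is the relative error of each marginal. This gives (S1) and (S2), and (S3) always holds.
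\end{proof}

We call any $\mu'$ satisfying (S1)--(S3) a \emph{sample}. Given a piece, a sample, an interaction and a vector $\psi$, we use three energies:
\[
h^2=\sum_{a,b}\mu(a,b)\|N_{ab}\psi\|^2,\qquad h'^2=\sum_{a,b}\mu'(a,b)\|N_{ab}\psi\|^2,\qquad h_*^2=\E_{(a,b)\sim\pi\otimes\pi}\|N_{ab}\psi\|^2 .
\]

\begin{proposition}\label{prop:assemble}
Every weighted digraph $G$ has a re-weighted subgraph $G'$ with $O(n^{1+\delta}D\log^3n)$ edges and the following property. Suppose that $M$ and $\eps\in(0,1)$ satisfy $|h'^2-h^2|\le\eps h^2$ for all pieces of density at least $D$, all samples and all $\psi$. Then $G'$ is an $(\eps+O(n^{-2}))$-$M$-sparsifier of $G$.
\end{proposition}
\begin{proof}
An edge has \emph{class} $i$ if its weight is in $[2^i,2^{i+1})$, and its \emph{normalized} weight is its weight divided by $2^i$. Let $z=\lceil6\log n\rceil$, and split each layer into $z$ groups according to the class modulo $z$. We treat each group separately.

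For each class $i$, repeat the following. Consider the graph formed by the class-$i$ edges not yet owned and all edges of higher classes, with normalized weights. Among its subgraphs that are pieces of density at least $D$ and contain a class-$i$ edge, choose one of largest density, and stop if there is none. The chosen piece \emph{owns} its class-$i$ edges, and its other edges are \emph{helpers}. By Lemma~\ref{lem:sample}, it has a sample that keeps at most $2\sum p_{ab}$ owned edges, the sum being over its owned edges. Put these kept edges in $G'$ with weights $w_{ab}/p_{ab}$. Edges that are never owned enter $G'$ unchanged.

To bound the size, fix $\Delta\ge D$. We claim that fewer than $n^{1+\delta}\Delta$ edges of the group are never owned or are owned by a piece of density less than $\Delta$. Otherwise these edges contain a piece of density at least $\Delta$. Let $i$ be its lowest class. This piece remains a candidate until one of its class-$i$ edges becomes owned. So one of them does become owned, by a piece of density at least $\Delta$, which is a contradiction. An edge in a piece of density $\Delta$ has $p_{ab}\le2D/\Delta$, by (P1). Summing over dyadic $\Delta$, the group contributes $O(n^{1+\delta}D\log n)$ edges.

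To bound the error, let $H=\ip{\psi}{H_G\psi}$ and scale a piece chosen for class $i$ by $2^i$. Its total weight is $O(2^in^2)$, both before and after sampling. Each helper $f$ has $\|N_f\psi\|^2\le2^{-i-z}H$. Hence the helpers contribute $O(n^{-4}H)$ to either energy of the piece, and the energy of its owned edges is preserved within factor $1\pm\eps$ and additive error $O(n^{-4}H)$. There are at most $n^2$ pieces.
\end{proof}

\section{A Single Interaction}\label{sec:single}

We now verify the hypothesis of Proposition~\ref{prop:assemble}. We begin with a special class of interactions, for which the argument is short and the bound is better.

\subsection{Rigid interactions}

Let $\tau_{aa'}$ exchange the qudits $a$ and $a'$. We call $M$ \emph{rigid} if $M_{ab}\psi=M_{a'b}\psi=0$ implies $\tau_{aa'}\psi=\psi$, and the same holds for $\overleftarrow M$. This property was used in \cite{BBP26} to bound non-redundancy. It implies
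\begin{equation}\label{eq:swap}
\|(\tau_{aa'}-I)\psi\|=O(\|N_{ab}\psi\|+\|N_{a'b}\psi\|),
\end{equation}
and the analogous bound for two right vertices.

\begin{theorem}\label{thm:rigid}
If $M$ is rigid, then for every $\eps\in(0,1)$, every weighted digraph has an $\eps$-$M$-sparsifier with $O(n\log^{16}n/\eps^2)$ edges.
\end{theorem}
\begin{proof}
We may assume $\eps\ge1/n$. Take $\delta=1/\log n$ and consider a piece. Suppose a path leads from $a\in L$ to $b\in R$, and let $a'$ be its last left vertex. Then $N_{ab}=\tau_{aa'}N_{a'b}\tau_{aa'}$, and $\tau_{aa'}$ is a product of exchanges of consecutive left vertices of the path, each used at most twice. Telescoping and using \eqref{eq:swap}, we get $\|N_{ab}\psi\|=O(\sum_f\|N_f\psi\|)$, where $f$ ranges over the edges of the path. The same bound holds for walks, so (P2) gives $h_*^2=O(\ell_0^2h^2)=O(h^2\log^6n)$.

Next draw $(a',b')\sim\pi\otimes\pi$, and put $J_a=\tau_{aa'}-I$ and $J_b=\tau_{bb'}-I$. These Hermitian operators act on opposite sides. By \eqref{eq:swap}, $\E\|J_a\psi\|^2$ and $\E\|J_b\psi\|^2$ are $O(h_*^2)$ when $a,b\sim\pi$. We have
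\[
\ip{\psi}{M_{ab}\psi}=\sum_{i,j,i',j'\in\{0,1\}}\ip{\psi}{J_a^iJ_b^jM_{a'b'}J_a^{i'}J_b^{j'}\psi}.
\]
We claim that replacing $\mu$ by $\mu'$ changes the expectation of each summand by $O(\lambda h_*^2)$. If the summand does not involve $b$, it is $O(\|J_a\psi\|^2+\|N_{a'b'}\psi\|^2)$, and we use (S2). The same applies if it does not involve $a$. If $i=j'=1$, expand $M$ into products $A\otimes B$ of elements of $\basis$. Each product contributes
\[
\ip{J_a^{i'}A_{a'}J_a\psi}{J_b^jB_{b'}J_b\psi},
\]
and we use (S1). The case $j=i'=1$ is conjugate to this one. What remains is $\ip{J_b\psi}{J_aM_{a'b'}\psi}$ and its conjugate, to which (S1) also applies.

Thus $|h'^2-h^2|=O(\lambda h^2\log^6n)$. Apply Proposition~\ref{prop:assemble} with $D$ a large multiple of $\log^{13}n/\eps^2$.
\end{proof}

\subsection{Comparison with the complete graph}\label{sec:compare}

For the rest of this section, $n$ is large, pieces have density at least $D$, and
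\[
\delta=(\log n)^{-1/4},\qquad D=n^\delta,\qquad \sigma_0=D^{-1/(20k)} .
\]
We call a quantity \emph{negligible} if it is $e^{-\omega(k)}$, uniformly over pieces, samples and states. Since $k^2=o(\log D)$, both $\sigma_0$ and $D^{-c}$ are negligible, for any constant $c>0$. Moreover, $r(\sigma_0)\le D^{1/9}$ and $\lambda\le D^{-1/3}$.

We will apply operator identities to random tuples of boundedly many vertices, which is legitimate only when the entries are distinct. Each tuple is built from draws from $\pi$ and from steps along $\mu$ or $\mu'$. By (P1), (S2) and (S3), a \emph{collision} has probability $O(1/D)$, even conditioned on any one left-right pair $f$ of the tuple. Hence
\begin{equation}\label{eq:coll}
\E\big[\mathbf 1_{\rm collision}\|N_f\psi\|\,\|N_g\psi\|\big]=O(D^{-1/2})\big(\E\|N_f\psi\|^2\cdot\E\|N_g\psi\|^2\big)^{1/2}.
\end{equation}
The phrase \emph{up to collisions} means that we pay this error in order to insert or remove the indicator of distinctness, or to reorder operators acting on different entries.

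\begin{theorem}\label{thm:compare}
If $M$ is closing, then $h_*\le e^{O(k)}h$ for every piece and every $\psi$.
\end{theorem}

We first bound the correlation of the vectors $N_{ab}\psi$ with any one fixed vector.

\begin{lemma}\label{lem:coherent}
Let $M$ be closing. There is $C=C(M)$ such that for every constant $A>0$, with $\eta=e^{-Ak}$ and $n$ large, every unit vector $\Phi$ satisfies
\[
\E_{(a,b)\sim\pi\otimes\pi}\ \sup_{\|Z\|\le1}\big|\ip{\Phi}{Z_{ab}N_{ab}\psi}\big|\le(\log n)^{C}(h+\eta h_*),
\]
where $Z$ ranges over two-qudit operators.
\end{lemma}

The identity \eqref{eq:gadget} needs a complete bipartite subgraph, which the piece may not contain. The idea is that after a few measurements, every vertex is described by boundedly many numbers. Most vertices then have many near-twins, and the twins supply the missing subgraph.

\begin{proof}
\emph{Step 1: measuring a few qudits.}
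Let $\bar\pi$ choose a side uniformly and then a vertex from $\pi$. For a unit vector $\varphi$ and $B\in\basis$, write
\[
z_v=(B_v-\ip{\varphi}{B_v\varphi})\varphi,\qquad \Corr(\varphi)=\sum_{B\in\basis}\ \E_{v,v'\sim\bar\pi}|\ip{z_v}{z_{v'}}|^2 .
\]
Here $\|z_v\|\le1$, and $\ip{z_v}{z_{v'}}$ is the covariance of $B_v$ and $B_{v'}$. We claim that there is a set $S$ of $O(D^{1/3})$ vertices, with one observable from $\basis$ at each, such that measuring them in $\Phi$ leaves a state $\varphi$ with $\E\Corr(\varphi)\le D^{-1/3}$.

Add vertices to $S$ one at a time, and track the potential $\E_\varphi\sum_B\E_{v\sim\bar\pi}\ip{\varphi}{B_v\varphi}^2\in[0,d^2]$. Suppose that $\E\Corr(\varphi)>D^{-1/3}$ and $|S|=O(D^{1/3})$, so that $\bar\pi(S)=O(D^{-2/3})$. Then some $v'\notin S$ and some $B$ satisfy $\E_\varphi\E_v|\ip{z_v}{z_{v'}}|^2=\Omega(D^{-1/3})$. Measure $B_{v'}$. For $v\ne v'$, the mean of every observable at $v$ is a martingale. The expected square of the mean of $B_v$ grows by the variance of its conditional mean, which is at least the squared covariance. The vertex $v'$ itself has weight $O(1/D)$. So the potential grows by $\Omega(D^{-1/3})$, and the claim follows.

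Let $E_o$ be the projector of an outcome $o$, and let $p_o=\|E_o\Phi\|^2$. For an outcome with $p_o>0$, put
\[
\varphi=E_o\Phi/\sqrt{p_o},\qquad \xi_{ab}=E_oN_{ab}\psi,\qquad V_{ab}(Z)=\ip{\varphi}{Z_{ab}\xi_{ab}},
\]
except that $V_{ab}=0$ if $a$ or $b$ lies in $S$. Write $|V|=\sup_{\|Z\|\le1}|V(Z)|$, so that $|V_{ab}|\le\|\xi_{ab}\|$. Let $x_o^2=\E_\mu\|\xi_{ab}\|^2$ and $y_o^2=\E_{\pi\otimes\pi}\|\xi_{ab}\|^2$. Then $\sum_ox_o^2\le h^2$ and $\sum_oy_o^2\le h_*^2$, and for $a,b\notin S$,
\[
\ip{\Phi}{Z_{ab}N_{ab}\psi}=\sum_o\sqrt{p_o}\,V_{ab}(Z).
\]
The outcomes with $\Corr(\varphi)>D^{-1/4}$ have total probability at most $D^{-1/12}$. By Cauchy--Schwarz, these outcomes and the pairs meeting $S$ contribute a negligible multiple of $h_*$. By Cauchy--Schwarz again, it suffices to prove for every other outcome that
\begin{equation}\label{eq:goal}
\E_{\pi\otimes\pi}|V_{ab}|\le(\log n)^{O(1)}(x_o+\eta y_o).
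\end{equation}
Fix such an outcome. As \eqref{eq:goal} is trivial if $x_o\ge y_o$, we may scale $\psi$ so that $x_o\le y_o=1$.

\medskip\noindent\emph{Step 2: decoupling.}
For every law $\nu$ on vertices and every vector $\xi$,
\begin{equation}\label{eq:frame}
\E_{v\sim\nu}|\ip{z_v}{\xi}|\le\|\xi\|\Big(\E_{v,v'\sim\nu}|\ip{z_v}{z_{v'}}|^2\Big)^{1/4},
\end{equation}
because the operator norm of $\E z_vz_v^*$ is at most its Hilbert--Schmidt norm. The quantity in parentheses is at most $4D^{-1/4}$ when $\nu=\pi$. It is also negligible on average over $a\sim\pi$ when $\nu=\mu(\cdot|a)$. Indeed, this average equals $\|P\zeta\|_\pi^2$ for $\zeta(b)=z_b\otimes\overline{z_b}$, and (P3) gives $\|P\zeta\|_\pi\le\sigma_0+2r(\sigma_0)D^{-1/8}$. The same holds with the sides exchanged.

Let $\rho_v$ be the reduced state of $\varphi$ at $v$. For a tuple $\mathbf c=(a,b,a_1,\dots,a_q,b_1,\dots,b_q)$, define a functional $\tilde V_{\mathbf c}$ by
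\[
\tilde V_{\mathbf c}(Z)=\sum_{f\ne(a,b)}V_f\Big(\tr_{\,\mathbf c\setminus f}\Big[\Big(\bigotimes_{v\in\mathbf c\setminus f}\rho_v\Big)Z_{ab}X_f\Big]\Big).
\]
Here $X_f$ is from \eqref{eq:gadget}, and the partial trace treats the $2q+2$ entries as separate qudits. Thus $\tilde V_{\mathbf c}$ is linear in the $V_f$, with bounded coefficients that are multilinear in the $\rho_v$. We claim that
\begin{equation}\label{eq:decouple}
\E|V_{ab}-\tilde V_{\mathbf c}|\ \text{ is negligible}
\end{equation}
when the references are drawn independently from $\pi$, and $(a,b)$ is drawn either from $\pi\otimes\pi$ or from $\mu$.

In both cases $\E\|\xi_f\|^2\le1$ for every pair $f$. So the tuples that have a collision or meet $S$ contribute negligibly, by Cauchy--Schwarz. For the other tuples, \eqref{eq:gadget} gives $V_{ab}(Z)=\sum_f\ip{\varphi}{Z_{ab}X_f\xi_f}$. It is enough to consider $Z$ in a fixed basis. Expand $Z_{ab}X_f$ into products of elements of $\basis$, and replace the factors $B_v$ with $v\notin f$ by their means, one at a time. The result is $\tilde V_{\mathbf c}(Z)$. Each replacement costs at most $O(|\ip{z_v}{\xi}|)$, where $\xi$ depends only on the other entries and $\|\xi\|\le\|\xi_f\|$. Given the other entries, $v$ is drawn from $\pi$ or is a random neighbor of one of them. Now \eqref{eq:frame} and Cauchy--Schwarz prove \eqref{eq:decouple}.

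\medskip\noindent\emph{Step 3: twins.}
By Markov's inequality, we can fix references for which both versions of \eqref{eq:decouple} hold and
\[
\sum_j\E_{a\sim\pi}|V_{ab_j}|^2+\sum_i\E_{b\sim\pi}|V_{a_ib}|^2+\sum_{i,j}|V_{a_ib_j}|^2=O(1).
\]
With these references put $F(a,b)=|\tilde V_{\mathbf c}|$, so that $\E_{\pi\otimes\pi}F^2=O(1)$. This function depends only on the \emph{type} $(\rho_a,V_{ab_1},\dots,V_{ab_q})$ of $a$ and the type $(\rho_b,V_{a_1b},\dots,V_{a_qb})$ of $b$.

Discard the vertices whose type includes a functional of norm above $1/\eta$. Partition the rest of each side by type into $\eta^{-O(1)}$ cells of diameter $\eta^2$. Then $F$ varies by $O(\eta)$ on each pair of cells. Discard also the cells of measure less than $\eta^2$ divided by the number of cells, and call the remaining vertices \emph{good}. The discarded vertices have measure $O(\eta^2)$.

We claim that all good $a,a'\in L$ and $b,b'\in R$ satisfy
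\begin{equation}\label{eq:three}
F(a,b)\le C_0\big(F(a,b')+F(a',b')+F(a',b)\big)+O(\eta),
\end{equation}
where $C_0=C_0(M)\geq1$. Draw a fresh tuple with independent entries, from $\pi$ restricted to cells. Its first two entries come from the cells of $a$ and $b$, its left references from the cell of $a'$, and its right references from the cell of $b'$. This law has density at most $\eta^{-O(1)}$ with respect to the product law, so the error in \eqref{eq:decouple} remains negligible. Hence $\E|V|$ on the first pair is at most a constant times the sum of $\E|V_f|$ over the other pairs, plus a negligible term. For the same reason, the average of $|V|$ over a pair of good cells is within $O(\eta)$ of every value of $F$ on that pair of cells. This proves \eqref{eq:three}.

\medskip\noindent\emph{Step 4: walks.}
Let $v_0,v_1,\dots$ be a stationary walk from $L$, and let
\[
F_j=\E\big[F(v_0,v_{3^j})\cdot\mathbf 1(v_0,\dots,v_{3^j}\text{ are all good})\big].
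\]
By \eqref{eq:decouple} for $\mu$, we have $F_0\le x_o+\eta$. Cutting a walk into three parts and using \eqref{eq:three} and reversibility, we get $F_{j+1}\le3C_0F_j+O(\eta)$. Take the least $j$ with $\ell=3^j\ge\ell_0$. Then $F_j\le(\log n)^{O(1)}(x_o+\eta)$. The walk meets a discarded vertex with probability $O(\ell\eta^2)$. By (P2) and Cauchy--Schwarz, $\E_{\pi\otimes\pi}F\le2F_j+O(\sqrt\ell\,\eta)$. Together with \eqref{eq:decouple} for $\pi\otimes\pi$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Draw $(a,b)\sim\pi\otimes\pi$, and then draw references $a_i\sim\mu(\cdot|b)$ and $b_j\sim\mu(\cdot|a)$ independently. Up to collisions, \eqref{eq:gadget} gives
\[
h_*^2=\sum_f\E\ip{N_{ab}\psi}{X_fN_f\psi}.
\]
The pairs $f=(a,b_j)$ and $f=(a_i,b)$ have law $\mu$, so they contribute $O(h_*h)$.

For $f=(a_i,b_j)$, expand $X_f$ into products of elements of $\basis$. In one such product, let $Z$ be the part acting on $f$, and put $\beta(a',b')=Z_{a'b'}N_{a'b'}\psi$. Move the other factors onto $N_{ab}\psi$ and average over the other references, obtaining a vector $\alpha(a,b)$ of norm at most $\|N_{ab}\psi\|$. Up to collisions, the product contributes
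\[
\E_{a,b}\Big\langle\alpha(a,b),\ \E_{a'\sim\mu(\cdot|b),\ b'\sim\mu(\cdot|a)}\beta(a',b')\Big\rangle .
\]
The inner average is the operator $P^*\otimes P$ applied to $\beta$. This operator is within $\sigma$ in norm of $P_\sigma^*\otimes P_\sigma$, whose kernel is bounded by $r(\sigma)^2$. For each $(a,b)$, apply Lemma~\ref{lem:coherent} with $\Phi$ in the direction of $\alpha(a,b)$. Altogether,
\[
h_*^2\le O(h_*h)+O(\sigma+D^{-1/2})h_*^2+O\big(r(\sigma)^2(\log n)^C\big)\,h_*(h+\eta h_*).
\]
Choose $\sigma$ to be a small constant, so that $r(\sigma)^2(\log n)^C=e^{O(k)}$, and then choose $A$ large. The coefficient of $h_*^2$ on the right becomes at most $1/2$, and the theorem follows.
\end{proof}

\subsection{Balanced interactions}

\begin{theorem}\label{thm:balanced}
Every weighted digraph $G$ has a re-weighted subgraph $G'$ with $n\cdot2^{O(\log^{3/4}n)}$ edges such that, for every balanced $M$ and every $\eps\in(0,1)$, if $n\ge n_0(M,\eps)$ then $G'$ is an $\eps$-$M$-sparsifier of $G$. The implicit constant is absolute.
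\end{theorem}
\begin{proof}
Take $G'$ from Proposition~\ref{prop:assemble}, with the parameters of Section~\ref{sec:compare}. Fix $q$ and the identity \eqref{eq:gadget}. Let $t\ge q$ be a constant, and let $\theta=\max\{\theta_t(M),\theta_t(\overleftarrow M)\}$. Write $x\approx y$ if $x-y$ is a negligible multiple of $h_*^2+h^2+h'^2$. We will show that
\begin{equation}\label{eq:target}
|h'^2-h^2|\le C_1\theta(h^2+h'^2)+e,\qquad e\approx0,
\end{equation}
where $C_1$ depends on $M$ but \emph{not} on $t$. This suffices: Theorem~\ref{thm:compare} gives $e=o(h^2+h'^2)$, and we can choose $t$ with $C_1\theta\le\eps/10$.

\medskip\noindent\emph{Step 1: isolating the terms that are not bilinear.}
Draw the references of \eqref{eq:gadget} independently from $\pi$. Write $N_{ab}=Y_{ab}+Y'_{ab}+Y^0_{ab}$, where $Y$ collects the pairs $f$ that contain $a$, $Y'$ those that contain $b$, and $Y^0$ the rest. For a measure $\nu$ on pairs, let $\mathcal Y(\nu)=\sum_{a,b}\nu(a,b)\E\|Y_{ab}\psi\|^2$, where tuples with a collision count as $0$. Define $\mathcal Y'(\nu)$ in the same way.

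An \emph{elementary term} is an expression $\ip{N_f\psi}{ON_g\psi}$, where $O$ is a product of elements of $\basis$ on the entries of a tuple. The difference $\|N_{ab}\psi\|^2-\|Y_{ab}\psi\|^2-\|Y'_{ab}\psi\|^2$ is a fixed combination of elementary terms in which neither $a$ nor $b$ lies in both $f$ and $g$. Given the references, each such term is $\ip{\alpha(a)}{\beta(b)}$ or its conjugate, up to collisions. The expectations of $\|\alpha\|_\pi^2$ and $\|\beta\|_\pi^2$ over the references are at most $h_*^2$. So (S1) gives
\[
h'^2-h^2\approx\big(\mathcal Y(\mu')-\mathcal Y(\mu)\big)+\big(\mathcal Y'(\mu')-\mathcal Y'(\mu)\big).
\]
By symmetry it suffices to bound the first difference. Let $\mu''(a,b)=\pi(a)\mu'(b|a)$, and let $P''$ be its averaging operator. By (S1) and (S2), $\mu''\in(1\pm2\lambda)\mu'$ pointwise and $\|P''-P\|=O(\lambda)$. In particular $\mathcal Y(\mu')\approx\mathcal Y(\mu'')$.

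\medskip\noindent\emph{Step 2: an identity from balance.}
Consider distinct left qudits $a,a_1,\dots,a_t$ and right qudits $b_1,\dots,b_q,c_1,\dots,c_{2t}$. Call a pair \emph{outer} if its left end is some $a_i$, and \emph{inner} if it is some $(a,b_j)$. Let $\mathcal K$ be the common kernel of the $N_f$ over outer pairs $f$. Define two maps into the direct sum of $2t$ copies of the state space,
\[
T\psi=(Y_{ac_j}\psi)_{j\le2t},\qquad \hat T\psi=(N_{ac_j}\psi)_{j\le2t},
\]
where $Y$ uses the references $a_1,\dots,a_q,b_1,\dots,b_q$. The two maps agree on $\mathcal K$. Let $\Pi$ be the projector onto $T\mathcal K$, and let $\Sigma$ be $+I$ on the first $t$ copies and $-I$ on the others. By Definition~\ref{def:balanced}, $\Gamma_0=\Pi\Sigma\Pi$ has norm at most $\theta$.

We next remove the diagonal blocks of $\Gamma_0$. Apply \eqref{eq:gadget} to $(a,c_i)$, with left references $a_1,\dots,a_q$ and with the $q$ vertices that follow $c_i$ cyclically as right references. On $\mathcal K$, this expresses $N_{ac_i}$ through $q$ of the other $N_{ac_j}$. So there is a block matrix $X$ with zero diagonal blocks that fixes every vector of $T\mathcal K$. It has $q$ nonzero blocks in each row and column, so its norm is bounded independently of $t$. Let $\Lambda$ be the block diagonal part of $\Gamma_0$, and put $\Gamma=\Gamma_0-\Lambda+\Lambda X$. Then $\Gamma$ has zero diagonal blocks, $\Pi(\Sigma-\Gamma)\Pi=0$, and $\|\Gamma\|\le C_2\theta$ with $C_2$ independent of $t$.

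Call an elementary term, or its conjugate, \emph{admissible} if $f$ is outer, $g$ is outer or inner, and no $c_j$ lies in both. We claim that
\begin{equation}\label{eq:identity}
\ip{T\psi}{\Sigma T\psi}=\ip{\hat T\psi}{\Gamma\hat T\psi}+\text{a fixed combination of admissible terms}.
\end{equation}
First, with $\Omega=\Sigma-\Gamma$ we have $\Omega=(I-\Pi)\Omega+\Pi\Omega(I-\Pi)$. The map $(I-\Pi)T$ vanishes on $\mathcal K$, so it factors through the outer $N_f$, while $T$ factors through the inner ones. Hence $\ip{T\psi}{\Omega T\psi}$ is a combination of admissible terms. Second, the $j$-th component of $\hat T-T$ factors through outer pairs that contain no $c_i$ with $i\ne j$. Since $\Gamma$ has zero diagonal blocks, $\ip{\hat T\psi}{\Gamma\hat T\psi}-\ip{T\psi}{\Gamma T\psi}$ is also a combination of admissible terms. This proves \eqref{eq:identity}.

\medskip\noindent\emph{Step 3: admissible terms do not notice the sampling.}
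Draw $a$ and all $a_i,b_j$ independently from $\pi$, and draw the $c_j$ independently given $a$. Under \emph{law 0}, every $c_j$ is drawn from $\mu(\cdot|a)$. Under \emph{law 1}, the first $t$ are drawn from $\mu''(\cdot|a)$ instead. We claim that every admissible term has $\E_1\approx\E_0$.

Starting from law 1, switch the $c_j$ to $\mu(\cdot|a)$ one at a time, beginning with those that lie in $f$ or $g$. In all the intermediate laws, $\E\|N_f\psi\|^2$ and $\E\|N_g\psi\|^2$ are $O(h_*^2)$. Condition on the references and work up to collisions. Below, $\alpha(a)$ denotes the conditional expectation, given $a$, of $N_g\psi$ multiplied by all the factors of $O$ not mentioned otherwise.

Suppose that $c_j\in f$. (If $c_j\in g$, then $g$ is outer, and we exchange the roles of $f$ and $g$.) Let $\beta(c_j)$ be $N_f\psi$ multiplied by the factor of $O$ at $c_j$. The switch changes the expectation by $\E_a\ip{((P''-P)\beta)(a)}{\alpha(a)}$, which is $O(\lambda)\|\beta\|_\pi\|\alpha\|_\pi$.

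Suppose now that $c_j$ lies in neither pair, and let $B$ be the factor of $O$ at $c_j$. If $f$ contains some $c_i$, define $\beta(c_i)$ as above, and note that $c_i$ has already been switched. Otherwise let $\beta$ be the constant $N_f\psi$. The change is
\[
\E_a\ip{\Xi_a(P\beta)(a)}{\alpha(a)},\qquad \Xi_a=\sum_{b\in R}\big(\mu''(b|a)-\mu(b|a)\big)B_b .
\]
The operators $B_b$ commute. On each of their joint eigenspaces, $\Xi_a$ is a scalar $\chi(a)$, with $|\chi|\le2$ and $\|\chi\|_\pi=O(\lambda)$. By (P3), the component $\tilde\beta$ of $\beta$ in that eigenspace satisfies
\[
\|\chi\cdot P\tilde\beta\|_\pi\le\big(2\sigma_0+O(\lambda)\,r(\sigma_0)\big)\|\tilde\beta\|_\pi ,
\]
and the coefficient is negligible. Summing squares over the eigenspaces, the change is a negligible multiple of $\|\beta\|_\pi\|\alpha\|_\pi$. In both cases, averaging over the references proves the claim.

\medskip\noindent\emph{Step 4: conclusion.}
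Apply $\E_1-\E_0$ to \eqref{eq:identity}, on the tuples without collisions. The left side is $\approx t(\mathcal Y(\mu'')-\mathcal Y(\mu))$, and the admissible terms contribute $\approx0$. Finally $|\ip{\hat T\psi}{\Gamma\hat T\psi}|\le C_2\theta\sum_j\|N_{ac_j}\psi\|^2$, whose expectation under either law is at most $2C_2\theta t(h^2+h'^2)$. Dividing by $t$ gives \eqref{eq:target}.
\end{proof}

\section{Lower Bounds and the Dichotomy}\label{sec:lower}

The lower bound for \textsf{And} in \cite{FK17} isolates a single edge. We isolate a single vertex, and then permute its neighbors.

\begin{theorem}\label{thm:lower}
If $\eps<\theta_t(M)$, then every $\eps$-$M$-sparsifier of $K_{t+1,2t}$ has more than $t(t+1)$ edges.
\end{theorem}
\begin{proof}
Otherwise some left vertex $a$ keeps edges only to a set $R'$ of $t$ right vertices. Let $w'$ be their total weight. Take $\psi$ as in Definition~\ref{def:balanced}, whose energies $x$ and $y$ on the two halves satisfy $|x-y|>\eps(x+y)$. Permuting the right qudits keeps the total energy equal to $x+y$, and keeps all of it on the edges at $a$.

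Average over the permutations that send the first half onto $R'$. The average energy in the sparsifier is $w'x/t$. Using the second half instead gives $w'y/t$. By \eqref{eq:def}, both numbers lie in $(1\pm\eps)(x+y)$. This forces $|x-y|\le\eps(x+y)$, a contradiction.
\end{proof}

Our main theorem follows from Theorem~\ref{thm:balanced} and from Theorem~\ref{thm:lower}, applied to $M$ or to $\overleftarrow M$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $M$ be a positive semidefinite matrix on $\C^d\otimes\C^d$.
\begin{itemize}
\item If $M$ is balanced, then for every fixed $\eps\in(0,1)$, every weighted $n$-vertex digraph has an $\eps$-$M$-sparsifier with $n\cdot2^{O(\log^{3/4}n)}$ edges.
\item If $M$ is not balanced, then there is $\eps>0$ such that for every $n\geq4$, some unweighted $n$-vertex digraph needs $\Omega(n^2)$ edges in every $\eps$-$M$-sparsifier.
\end{itemize}
\end{theorem}

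\section{Multiple Interactions and Applications}\label{sec:apps}

A Hamiltonian that uses a fixed finite set of interactions can be split by interaction, and the parts sparsified separately. So it always has sparsifiers of size $n^{1+o(1)}$ if all members of the set are balanced. If one member is not, then the lower bound applies. For qubits we can list the balanced interactions.

\begin{theorem}\label{thm:qubits}
Let $M\ne0$ be a two-qubit interaction. Exactly one of the following holds.
\begin{enumerate}
\item The range of $M$ contains an entangled vector. Then $O(n\log^{16}n/\eps^2)$ edges always suffice.
\item $M$ is a multiple of $\proj x\otimes I$ or of $I\otimes\proj x$. Then $n$ edges always suffice, with no error.
\item $M$ is $\proj x\otimes B$ or $B\otimes\proj x$, where $B$ has eigenvalues $\beta_1>\beta_2\ge0$. Then $\Omega(n^2)$ edges are needed for every $\eps<(\beta_1-\beta_2)/(\beta_1+\beta_2)$.
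\end{enumerate}
\end{theorem}
\begin{proof}
A linear space of product vectors has a common left factor or a common right factor, so the list is complete.

In the first case $M$ is rigid, as observed in \cite{BBP26}; we recall why. Write the entangled vector as $(I\otimes A^*)(\ket{01}-\ket{10})$ with $A$ invertible. If $M_{ab}\psi=M_{a'b}\psi=0$, then $A_b\psi$ is invariant under $\tau_{ab}$ and $\tau_{a'b}$, and hence under $\tau_{aa'}$. So is $\psi$. The same argument applies to $\overleftarrow M$, and we use Theorem~\ref{thm:rigid}.

In the second case every term acts on one qubit, and we merge the terms that act on the same qubit. In the third case, say $M=\proj x\otimes B$, put $a$ in state $x$ and the other left qubits in a state orthogonal to $x$. Put the two halves of the right side in the two eigenvectors of $B$. This shows that $\theta_t(M)\ge(\beta_1-\beta_2)/(\beta_1+\beta_2)$ for every $t$, and we use Theorem~\ref{thm:lower}.
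\end{proof}

The first case includes Quantum Cut, the projector onto any entangled state, and every interaction of rank at least $3$.

We turn to non-redundancy. A digraph is \emph{non-redundant} if for each edge, some state has positive energy on that edge and on no other.

\begin{theorem}\label{thm:nrd}
In every dimension $d$, if $M$ is closing then $\NRD(M,n)\le n\cdot2^{O(\log^{3/4}n)}$. Otherwise $\NRD(M,n)\ge\lfloor n/2\rfloor^2$.
\end{theorem}
\begin{proof}
If $M$ is not closing, then every $K_{q+1,q+1}$ is non-redundant, by symmetry. Suppose that $M$ is closing, $n$ is large, and a non-redundant digraph has $2\lceil\log n\rceil n^{1+\delta}D$ edges or more, with the parameters of Section~\ref{sec:compare}. Then some layer contains a piece with unit weights and density at least $D$. Take an edge $(a,b)$ of the piece and a vector $\psi$ with energy $1$ on this edge and $0$ on all others, so that $h^2=1/m$. Apply \eqref{eq:gadget} with references drawn from $\pi$; there is no collision with probability at least $1/2$. By Theorem~\ref{thm:compare} and (P1),
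\[
1=O\Big(\E_{b'\sim\pi}\|N_{ab'}\psi\|^2+\E_{a'\sim\pi}\|N_{a'b}\psi\|^2+h_*^2\Big)=O\Big(\frac{h_*^2}{\min\{\pi(a),\pi(b)\}}\Big)\le\frac{e^{O(k)}}{D},
\]
which is a contradiction.
\end{proof}

\begin{remark}\label{rem:gap}
Non-redundancy does not determine sparsifiability. For classical constraints with several nonzero values this was shown in \cite{BGP25}, whereas for values in $\{0,1\}$ it does determine it \cite{BG25}. In the quantum setting it fails even for eigenvalues in $\{0,1\}$. Let $y=(\ket0+\ket2)/\sqrt2$, and consider the two-qutrit projector
\[
M=\proj0\otimes\proj2+\proj1\otimes(I-\proj y)+\proj2\otimes I .
\]
The three operators on the right qutrit have kernels that pairwise intersect trivially. So if $M_{ab}\psi=M_{a'b}\psi=0$, then $a$ and $a'$ agree in the standard basis, and $\tau_{aa'}\psi=\psi$. Hence a non-redundant digraph whose edges all cross a vertex partition in one direction is a forest. A quarter of the edges of any digraph cross some partition in this way, so $\NRD(M,n)\le4n$.

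On the other hand, put $a$ in state $\ket1$, the other left qutrits in $\ket0$, and the two halves of the right side in $\ket1$ and $\ket0$. The edges at $a$ have energies $1$ and $1/2$, and all other edges have energy $0$. So $\theta_t(M)\ge1/3$ for all $t$, and $\Omega(n^2)$ edges are needed for every $\eps<1/3$.
\end{remark}

\section{Further Directions}\label{sec:further}

\paragraph{Sharper bounds and algorithms.}
We do not know whether the factor $2^{O(\log^{3/4}n)}$ can be made polylogarithmic for all balanced interactions, as it can for qubits. Our proof also gives no explicit bound on $n_0(M,\eps)$, which depends on how fast $\theta_t(M)$ tends to $0$. The only step of the construction that is not evidently efficient is the choice of pieces.

\paragraph{Recognizing balanced interactions.}
For $d>2$ we have no procedure that decides whether $M$ is balanced. It is not enough to look for a copy of \textsf{And} among product states. For example, let a site consist of a label bit and an occupation bit, and let $M$ project onto the span of the vectors
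\[
\ket{x,1}\ket{y,0}-(-1)^{xy}\ket{x,0}\ket{y,1}\quad\text{and}\quad\ket{x,1}\ket{y,1},\qquad x,y\in\{0,1\}.
\]
A product state is in the kernel exactly when both sites are unoccupied, so product states contain no \textsf{And}. Yet $M$ is not closing. In a complete bipartite digraph, give label $1$ to the ends of one edge and label $0$ to all other vertices, and take the uniform superposition of the states with one occupied site. Only the chosen edge has positive energy.

\paragraph{Higher locality.}
Theorems~\ref{thm:main} and~\ref{thm:nrd} show that for two-local interactions, complete bipartite instances decide the exponent. It would be interesting to find the right substitute for balance when each term acts on three or more qudits.

\begin{thebibliography}{BBKP26}
\bibitem[AK20]{AK20} G. Alon and G. Kozma. Comparing with octopi. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2020.
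\bibitem[AZ19]{AZ19} D. Aharonov and L. Zhou. Hamiltonian sparsification and gap-simulation. In \emph{ITCS}, 2019.
\bibitem[BBKP26]{BBKP26} A. Basu, J. Brakensiek, P. K. Kothari, and A. Putterman. Quantum cut sparsifiers. arXiv:2606.09728, 2026.
\bibitem[BBP26]{BBP26} A. Basu, J. Brakensiek, and A. Putterman. Many Hamiltonians are sparsifiable. arXiv:2605.02211, 2026.
\bibitem[BG25]{BG25} J. Brakensiek and V. Guruswami. Redundancy is all you need. In \emph{STOC}, 2025. arXiv:2411.03451.
\bibitem[BGP25]{BGP25} J. Brakensiek, V. Guruswami, and A. Putterman. Tight bounds for sparsifying random CSPs. arXiv:2508.13345, 2025.
\bibitem[BH13]{BH13} F. G. S. L. Brand\~ao and A. W. Harrow. Product-state approximations to quantum ground states. In \emph{STOC}, 2013.
\bibitem[BK96]{BK96} A. A. Bencz\'ur and D. R. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. In \emph{STOC}, 1996.
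\bibitem[BRS11]{BRS11} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
\bibitem[BSS14]{BSS14} J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Review}, 2014.
\bibitem[B\v{Z}20]{BZ20} S. Butti and S. \v{Z}ivn\'y. Sparsification of binary CSPs. \emph{SIAM J. Discrete Math.}, 2020.
\bibitem[FK17]{FK17} A. Filtser and R. Krauthgamer. Sparsification of two-variable valued constraint satisfaction problems. \emph{SIAM J. Discrete Math.}, 2017. arXiv:1509.01844.
\bibitem[RT12]{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem[ST11]{ST11} D. A. Spielman and S.-H. Teng. Spectral sparsification of graphs. \emph{SIAM J. Comput.}, 2011.
\bibitem[Tro12]{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.
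\end{thebibliography}

\end{document}
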